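\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hk}{\mathcal{H}^k}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\title[A short proof of rectifiability of the singular strata]{A short proof of the rectifiability of the singular strata for harmonic maps to Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Breiner and Dees that the $k$-th singular stratum of a harmonic map into an $F$-connected complex is countably $k$-rectifiable. The monotonicity of the order yields a flatness inequality for pairs of points. We obtain a packing estimate from this inequality by expanding a square, and rectifiability from the packing estimate by a linear stretching. No Reifenberg theorem, square function criterion or quantitative stratification is used.
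\end{abstract}

\maketitle

\section{Introduction}

Harmonic maps into Euclidean buildings were introduced by Gromov and Schoen \cite{gs} as a tool for proving $p$-adic superrigidity; see \cite{bdm} for an extension to buildings which are not locally finite. The method depends on the singular set having codimension at least two, and this has led to a closer study of that set. Its $(n-2)$-rectifiability was proved by Alper \cite{alper} in the setting of trees, and by Dees \cite{dees} for $F$-connected complexes, a class containing the locally finite Euclidean buildings. Breiner and Dees \cite{bd} then defined singular strata $\Ss^k(u)$, recalled in Section \ref{sec:strata}, and proved the following.

\begin{theorem}[{\cite[Theorem 1.1]{bd}}]\label{thm:main}
Let $u:\Omega\to X$ be a harmonic map from an open set $\Omega\subset\R^n$ to an $F$-connected complex. Then $\Ss^k(u)$ is countably $k$-rectifiable for every $k\in\{0,\dots,n-2\}$.
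\end{theorem}

\begin{remark}
The purpose of this paper is a simpler proof of Theorem \ref{thm:main}. Breiner and Dees also prove Minkowski estimates for their quantitative strata. We neither use nor reprove those estimates.
\end{remark}

The proof in \cite{bd} follows the program of Naber and Valtorta \cite{nv17,nv18}, in the form that De Lellis, Marchese, Spadaro and Valtorta \cite{dmsv} gave it for frequency functions. So does the recent extension to DM-complexes by Stoner and Sun \cite{ss}. It requires quantitative strata, a smoothed order, a series of compactness lemmas and an iterated covering by good and bad balls. It also relies on two substantial results of geometric measure theory, the discrete Reifenberg theorem of \cite{nv17} and the rectifiability criterion of Azzam and Tolsa \cite{at}.

The proof below uses none of these. From the theory of harmonic maps we quote only Lipschitz regularity, the domain variation formula and the existence of tangent maps. From measure theory we quote the $5r$-covering lemma and the extension of Lipschitz functions. There are three steps.

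First, after a countable decomposition, any two points $x,y$ of the stratum with $|x-y|\le r$ satisfy
\[
\dist(y-x,L_{x,r})^2\le r^2\big(w(x,r)+w(y,r)\big),\qquad \int_0^\infty w(x,r)\,\frac{dr}{r}\le\epsilon,
\]
for certain $k$-planes $L_{x,r}$. Second, for a suitable kernel $K$, this inequality makes the pair energy $r^{-k}\sum a_ia_jK((x_i-x_j)/r)$ of any weighted finite subset almost nonincreasing in $r$. Comparing small and large $r$ bounds $\sum r_i^k$ for disjoint balls centered on the set. Third, the inequality survives stretching the directions normal to a $k$-plane. The packing bound for the stretched set shows that most of the original set lies on a Lipschitz graph over that plane.

Several ingredients come from earlier work. The reduction to points without splitting is that of \cite{bd}. Subtracting the radial derivatives at two centers, and diagonalizing a directional energy, are the ideas behind the mean flatness estimates of \cite{nv17,dmsv,dees}; see also Simon \cite{simon}. We keep the resulting inequality pointwise instead of averaging it. Proposition \ref{prop:packing} is a counterpart of the discrete Reifenberg theorem under this pointwise hypothesis. The vector field that we square in its proof is a mollified first variation of a discrete varifold, as in \cite{brakke,blm}, and positive definite kernels are a classical means of bounding packings, see \cite{ce}. Discarding the points that see another point in a steep direction is also classical \cite[Chapter 15]{mattila}. We have not found the pair energy inequality, or the stretching argument, in the literature.

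\subsection{Outline of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} collects the standard facts on harmonic maps, the order and tangent maps, and Section \ref{sec:strata} recalls the strata.
\item Section \ref{sec:results} states two local results and deduces Theorem \ref{thm:main} from them.
\item Section \ref{sec:cone} contains the estimates for harmonic maps, and Section \ref{sec:packing} contains the packing estimate.
\item Section \ref{sec:proofs} proves the two local results.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Balls are open, and $\Hk$ is Hausdorff outer measure. A set is {\bf countably $k$-rectifiable} if countably many Lipschitz images of $\R^k$ cover it up to an $\Hk$-null set.

\subsection{$F$-connected complexes}
Let $X$ be a CAT(0) complex of Euclidean simplices, each of which is a face of an $N$-simplex. It is {\bf $F$-connected} if every pair of intersecting simplices lies in a totally geodesic subcomplex isometric to a subset of $\R^N$. As in \cite{gs,dees}, complexes are locally finite; this convention also underlies the construction of tangent maps in \cite{bd}.

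A small ball about a point of $X$ is isometric to a ball about the vertex of the tangent cone there. We write $X_C$ for such a cone, $0_X$ for its vertex, $|p|=d(p,0_X)$, and $\lambda p$ for the dilation of $p$ by $\lambda>0$. The law of cosines defining the cone metric gives
\begin{equation}\label{eq:cone}
d^2(\lambda p,\mu q)=\lambda\mu\,d^2(p,q)+(\lambda-\mu)(\lambda|p|^2-\mu|q|^2).
\end{equation}

\subsection{Harmonic maps}
A map is {\bf harmonic} if it locally minimizes the energy $\int|\nabla u|^2$ of \cite{gs,ks}. Harmonic maps are locally Lipschitz \cite[Theorem 2.4.6]{ks}. For a harmonic map $u:\Omega\to X_C$ and $\overline{B_r(x)}\subset\Omega$, put
\[
f=|u|,\qquad E(x,r)=\int_{B_r(x)}|\nabla u|^2,\qquad I(x,r)=\int_{\partial B_r(x)}f^2.
\]
Both $E$ and $I$ are locally Lipschitz in $r$. Let $\partial_\nu$ be the radial derivative from $x$. Then $|\partial_\nu u|$ is the speed of $u$ along rays, and $|\partial_\nu f|\le|\partial_\nu u|$. For almost every $r$,
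\begin{equation}\label{eq:variations}
\partial_rE=\frac{n-2}{r}E+2\int_{\partial B_r(x)}|\partial_\nu u|^2,
\qquad
E=\int_{\partial B_r(x)}f\,\partial_\nu f.
\end{equation}
The first identity is the domain variation formula of \cite[Section 2]{gs}. For the second, \eqref{eq:cone} gives $|\nabla(\lambda u)|^2=\lambda^2|\nabla u|^2+\nabla\lambda\cdot\nabla(\lambda f^2)$ for smooth positive functions $\lambda$. Taking $\lambda=1+t\varphi$ with $\varphi$ a test function, and differentiating at $t=0$, shows that $\Delta f^2=2|\nabla u|^2$ weakly. Now integrate over $B_r(x)$.

\subsection{The order}
Let $Z(u)$ be the set of $x$ such that $u(x)=0_X$ and $u$ is not constant near $x$. By \eqref{eq:variations}, $\partial_r(r^{1-n}I)=2r^{1-n}E\ge0$. Hence $I(x,r)>0$ for $x\in Z(u)$, and we may define the {\bf order} $\Ord(x,r)=rE(x,r)/I(x,r)$. Differentiating and using \eqref{eq:variations}, we obtain
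\begin{align}
\partial_r\log(r^{1-n}I)&=\frac2r\Ord,\label{eq:height}\\
\partial_r\Ord&=\frac{2r}{I}\int_{\partial B_r(x)}\Big[\Big(\partial_\nu f-\frac{\Ord}{r}f\Big)^2+|\partial_\nu u|^2-|\partial_\nu f|^2\Big].\label{eq:mono}
\end{align}
Thus $\Ord(x,r)$ decreases to a limit $\Ord(x)$ as $r\downarrow0$.

Let $H(x,r)=\int_{B_r(x)}f^2$. If $\Ord(x,r)\le\Lambda$, then \eqref{eq:height} gives, for $0<s\le r$,
\begin{equation}\label{eq:doubling}
\Big(\frac sr\Big)^{n-1+2\Lambda}I(x,r)\le I(x,s)\le I(x,r),
\qquad
\frac{rI(x,r)}{n+2\Lambda}\le H(x,r)\le rI(x,r).
\end{equation}

\subsection{Tangent maps and homogeneity}\label{sec:tangent}
A map $h:\R^n\to X_C$ is {\bf homogeneous of degree $\alpha$ about $x$} if $h(x)=0_X$ and $h(x+\lambda z)=\lambda^\alpha h(x+z)$ for all $z$ and all $\lambda>0$. It is {\bf $k$-homogeneous} if it is homogeneous about $0$ and invariant under translation by a $k$-dimensional subspace.

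For $x\in Z(u)$, consider the rescalings
\[
u_r(z)=\big(r^{1-n}I(x,r)\big)^{-1/2}u(x+rz).
\]
Every sequence $r_j\to0$ has a subsequence along which $u_{r_j}$ converges uniformly on $B_1(0)$ to a nonconstant harmonic map $u_*$, homogeneous of degree $\Ord(x)$ \cite[Section 3, Proposition 3.3]{gs}. Such a limit is a {\bf tangent map} at $x$. We extend it to $\R^n$ by homogeneity; the extension is harmonic by scale invariance. At a point of a general complex, tangent maps are defined by passing to the tangent cone.

We also recall from \cite[Section 3]{gs} that a harmonic map $u:\R^n\to X_C$ with $\Ord(x,r)=\alpha$ for all $r$ is homogeneous of degree $\alpha$ about $x$. Indeed, by \eqref{eq:mono}, for almost every unit vector $\theta$ the curve $\gamma(s)=u(x+s\theta)$ satisfies $|\gamma(s)|=cs^\alpha$ and has speed $\frac{d}{ds}|\gamma(s)|$. It therefore traces a geodesic from $0_X$, and continuity handles the remaining $\theta$.

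\section{The Singular Strata}\label{sec:strata}

We follow \cite[Sections 1 and 3]{bd}. Let $u:\Omega\to X$ be harmonic. A point is {\bf regular} if $u$ sends some ball about it into a totally geodesic subcomplex isometric to a subset of Euclidean space. The other points form the {\bf singular set} $\Ss(u)$. In particular, $u$ is not constant near a singular point.

A {\bf splitting with $\R^j$ factor} on a ball $B$ is a representation $u|_B=(u_1,u_2):B\to\R^j\times Y$, where $Y$ is $F$-connected and the product is identified, near $u(B)$, with a totally geodesic subcomplex of $X$. Energy is additive on products, so $u_2$ is harmonic. Let $F_j(u)$ be the set of $x\in\Ss(u)$ for which $j$ is the largest dimension of such a factor on a ball about $x$. Near an interior point of a $j$-cell, $X$ itself is a product with $\R^j$. Consequently $u$ maps $F_0(u)$ to vertices of $X$.

\begin{definition}\label{def:strata}
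Let $\Ss^k_0(u)$ consist of the points of $F_0(u)$ which have no $(k+1)$-homogeneous tangent map. For $1\le j\le N-1$, let $\Ss^k_j(u)$ consist of the points $x\in F_j(u)$ such that $x\in\Ss^k_0(u_2)$ for every splitting $(u_1,u_2)$ with $\R^j$ factor on a ball about $x$. The {\bf $k$-th stratum} is $\Ss^k(u)=\bigcup_{j=0}^{N-1}\Ss^k_j(u)$.
\end{definition}

\section{Local and Global Results}\label{sec:results}

\subsection{Local Results}
Fix $k\in\{0,\dots,n-2\}$. The following notion separates the analysis from the measure theory.

\begin{definition}\label{def:flat}
A set $A\subset\R^n$ is {\bf $(k,\epsilon)$-flat} if for each $x\in A$ and $r>0$ there are a $k$-dimensional linear subspace $L_{x,r}$ and a number $w(x,r)\ge0$, measurable in $r$, such that
\begin{gather}
\dist(y-x,L_{x,r})^2\le r^2\big(w(x,r)+w(y,r)\big)\quad\text{if }y\in A,\ |y-x|\le r,\label{eq:flat1}\\
\sup_{r>0}w(x,r)\le\epsilon,\qquad\int_0^\infty w(x,r)\,\frac{dr}r\le\epsilon.\label{eq:flat2}
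\end{gather}
\end{definition}

No measurability of $A$, or in the variable $x$, is required. Subsets of $(k,\epsilon)$-flat sets are $(k,\epsilon)$-flat.

\begin{theorem}\label{thm:decomp}
Let $u:\Omega\to X_C$ be harmonic, and let $Z^k(u)$ be the set of points of $Z(u)$ which have no $(k+1)$-homogeneous tangent map. For every $\epsilon>0$, $Z^k(u)$ is a countable union of $(k,\epsilon)$-flat sets.
\end{theorem}

\begin{theorem}\label{thm:rect}
There is $\epsilon_0=\epsilon_0(n)>0$ such that every $(k,\epsilon_0)$-flat subset of $\R^n$ is countably $k$-rectifiable.
\end{theorem}

\subsection{Proof of Rectifiability of the Singular Strata}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x\in\Ss^k_0(u)$, so that $u(x)$ is a vertex. Choose a ball $B$ about $x$ whose image lies in a conical neighborhood of $u(x)$ containing no other vertex. Regard $u|_B$ as a harmonic map to the tangent cone. Then $\Ss_0^k(u)\cap B\subset Z^k(u|_B)$, which is countably $k$-rectifiable by Theorems \ref{thm:decomp} and \ref{thm:rect}. Countably many such balls cover $\Ss^k_0(u)$. Hence $\Ss^k_0(u)$ is countably $k$-rectifiable, for every harmonic map to an $F$-connected complex.

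For $j\ge1$, cover $\Ss^k_j(u)$ by countably many balls $B$, each carrying a splitting $(u_1,u_2)$ with $\R^j$ factor. This splitting restricts to small balls about every point of $B$. So $\Ss^k_j(u)\cap B\subset\Ss^k_0(u_2)$ by Definition \ref{def:strata}, and the first paragraph applies to $u_2$.
\end{proof}

\section{Cone Splitting}\label{sec:cone}

In this section $u:\Omega\to X_C$ is harmonic and $f=|u|$. For $x\in Z(u)$, define the {\bf averaged pinching}
\[
W(x,r)=\frac1r\int_0^rs\,\partial_s\Ord(x,s)\,ds=\frac1r\int_0^r\big(\Ord(x,r)-\Ord(x,s)\big)\,ds.
\]
By monotonicity and Fubini's theorem,
\begin{equation}\label{eq:dini}
\sup_{r\le R}W(x,r)\le\Ord(x,R)-\Ord(x),\qquad\int_0^RW(x,r)\,\frac{dr}r\le\Ord(x,R)-\Ord(x).
\end{equation}
For $v\in\R^n$, let
\[
q_{x,r}(v)=\frac{r^2}{H(x,r)}\,\min_{c\in\R}\int_{B_r(x)}(\partial_vf-cf)^2.
\]
The minimum is the squared norm of the part of $\partial_vf$ orthogonal to $f$ in $L^2(B_r(x))$. Thus $q_{x,r}$ is a nonnegative quadratic form. Denote its eigenvalues by $\lambda_1(x,r)\le\dots\le\lambda_n(x,r)$. Minimizing over $c$ spares us from comparing the orders at different points.

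\subsection{Pinching at Two Points}

\begin{lemma}\label{lem:twopoint}
Let $x,y\in Z(u)$ with $|x-y|\le r$. Suppose that $\overline{B_{4r}(x)}\cup\overline{B_{4r}(y)}\subset\Omega$ and that $\Ord(x,4r),\Ord(y,4r)\le\Lambda$. Then
\[
q_{x,r}(y-x)\le C_\Lambda r^2\big(W(x,2r)+W(y,2r)\big),
\]
where $C_\Lambda$ depends only on $n$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $g_x(z)=(z-x)\cdot\nabla f(z)-\Ord(x,2r)f(z)$, and define $g_y$ likewise. On $\partial B_s(x)$, write
\[
g_x=\big(s\,\partial_\nu f-\Ord(x,s)f\big)-\big(\Ord(x,2r)-\Ord(x,s)\big)f.
\]
By \eqref{eq:mono}, for almost every $s<2r$,
\[
\int_{\partial B_s(x)}g_x^2\le I(x,s)\Big[s\,\partial_s\Ord(x,s)+2\Lambda\big(\Ord(x,2r)-\Ord(x,s)\big)\Big].
\]
Integrating in $s$ and using \eqref{eq:doubling},
\[
\int_{B_{2r}(x)}g_x^2\le(1+2\Lambda)\,2rI(x,2r)\,W(x,2r)\le C\,H(x,2r)\,W(x,2r),
\]
with $C=C(n,\Lambda)$. The same holds at $y$. Both $H(x,2r)$ and $H(y,2r)$ are at most $H(x,4r)$, and $H(x,4r)\le CH(x,r)$ by \eqref{eq:doubling}. Finally $g_x-g_y=\partial_{y-x}f-cf$ for a constant $c$, and $B_r(x)\subset B_{2r}(x)\cap B_{2r}(y)$. The lemma follows.
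\end{proof}

\subsection{$k$-Homogeneity}

\begin{lemma}\label{lem:gap}
If $x\in Z^k(u)$, then $\liminf_{r\to0}\lambda_{k+1}(x,r)>0$.
\end{lemma}

\begin{proof}
Otherwise there are $r_j\to0$ and orthonormal vectors $v_1^j,\dots,v_{k+1}^j$ with $q_{x,r_j}(v_a^j)\to0$ for each $a$. Pass to a subsequence so that $v_a^j\to v_a$ and $u_{r_j}$ converges to a tangent map $u_*$, of degree $\alpha$. Let $f_j=|u_{r_j}|$ and $f_*=|u_*|$, and let $V$ be the span of $v_1,\dots,v_{k+1}$.

In $L^2(B_1(0))$, we have $f_j\to f_*\ne0$ and $\|\nabla f_j\|^2\le\Ord(x,r_j)$. By scaling, there are constants $c_a^j$ with $\|\partial_{v_a^j}f_j-c_a^jf_j\|\to0$. These constants are therefore bounded, and along a subsequence we obtain $\partial_{v_a}f_*=c_af_*$ in $B_1(0)$. The two sides are homogeneous of degrees $\alpha-1$ and $\alpha$, so both vanish. Thus $f_*$ is invariant under translation by $V$.

Let $v\in V$. Then $v\in Z(u_*)$, and $r^{1-n}I_{u_*}(v,r)=r^{1-n}I_{u_*}(0,r)$ is a constant multiple of $r^{2\alpha}$. By \eqref{eq:height}, $\Ord_{u_*}(v,r)=\alpha$ for all $r$. So $u_*$ is homogeneous of degree $\alpha$ about $v$ as well as about $0$, by Section \ref{sec:tangent}. Hence
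\[
u_*(v+2z)=2^\alpha u_*(v+z)=u_*(2v+2z)\qquad\text{for all }z\in\R^n,
\]
which says that $u_*$ is invariant under translation by $v$. Thus $u_*$ is $(k+1)$-homogeneous, a contradiction.
\end{proof}

\section{The Packing Estimate}\label{sec:packing}

Harmonic maps play no role in this section. Constants $C$ depend only on $n$.

\subsection{The Pair Energy}
Fix a nonzero, radial, radially nonincreasing function $\psi\in C_c^\infty(B_{1/2}(0))$, and let $\Phi=\psi*\psi$. Then $\Phi$ is smooth, radial and supported in $B_1(0)$. It is radially nonincreasing, because $\psi$ is a superposition of indicator functions of balls about $0$ and the volume of $B_s(0)\cap B_t(h)$ is nonincreasing in $|h|$. Write $\Phi(h)=g(|h|^2/2)$ with $g$ smooth on $[0,\infty)$, and set
\[
K(h)=-g'(|h|^2/2),\qquad G(h)=g''(|h|^2/2).
\]
These functions are smooth and vanish for $|h|\ge1$. Moreover $K\ge0$ and $\nabla K(h)=-G(h)h$. Differentiating $\Phi(x-y)=\int\psi(z-x)\psi(z-y)\,dz$ in $x$ and in $y$ gives, with $h=x-y$,
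\begin{equation}\label{eq:kernel}
\int_{\R^n}\nabla\psi(z-x)\otimes\nabla\psi(z-y)\,dz=-\nabla^2\Phi(h)=K(h)\,\mathrm{Id}-G(h)\,h\otimes h.
\end{equation}
In particular $K(0)=\frac1n\int|\nabla\psi|^2>0$.

\begin{lemma}\label{lem:energy}
Let $x_i$ be finitely many points of a $(k,\epsilon)$-flat set, and let $a_i>0$. Then for all $r>0$,
\[
r\frac{d}{dr}\bigg[r^{-k}\sum_{i,j}a_ia_jK\Big(\frac{x_i-x_j}{r}\Big)\bigg]\le C\sum_ia_i\,w(x_i,r)\;r^{-k}\!\!\sum_{j:\,|x_j-x_i|<r}\!\!a_j.
\]
\end{lemma}

\begin{proof}
Fix $r$. Let $P_i$ be the orthogonal projection onto $L_{x_i,r}$, and let $Q_i=\mathrm{Id}-P_i$. In the $(i,j)$ term of each sum, write $h=(x_i-x_j)/r$. The left side equals
\begin{equation}\label{eq:derivative}
r^{-k}\sum_{i,j}a_ia_j\big[G(h)|h|^2-kK(h)\big].
\end{equation}
On the other hand, by \eqref{eq:kernel},
\begin{align*}
0&\le\int_{\R^n}\Big|\sum_ia_iP_i\nabla\psi\Big(z-\frac{x_i}{r}\Big)\Big|^2dz\\
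&=\sum_{i,j}a_ia_j\big[K(h)\tr(P_iP_j)-G(h)\langle P_ih,P_jh\rangle\big].
\end{align*}
Add $r^{-k}$ times this to \eqref{eq:derivative}. Since $K\ge0$ and $\tr(P_iP_j)\le k$, we find that \eqref{eq:derivative} is at most
\[
r^{-k}\sum_{i,j}a_ia_j\,G(h)\big[|h|^2-\langle P_ih,P_jh\rangle\big].
\]
Only terms with $|h|<1$ contribute. The bracket equals $|Q_ih|^2+|Q_jh|^2-\langle Q_ih,Q_jh\rangle$. By \eqref{eq:flat1}, applied at $x_i$ and at $x_j$, its absolute value is at most $3(w(x_i,r)+w(x_j,r))$. Symmetry in $i$ and $j$ gives the lemma with $C=6\sup|G|$.
\end{proof}

\subsection{Packing}

\begin{proposition}\label{prop:packing}
There is $\epsilon_1=\epsilon_1(n)\in(0,\frac12]$ such that the following holds for every $(k,\epsilon_1)$-flat set $A$ and every ball $B_R(z)$. If $B_{r_i}(x_i)$ are disjoint balls with $x_i\in A\cap B_R(z)$ and $r_i\le R$, then
\begin{equation}\label{eq:packing}
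\sum_ir_i^k\le CR^k.
\end{equation}
Consequently,
\begin{equation}\label{eq:upper}
\Hk(A\cap B_R(z))\le CR^k.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that the family is finite and nonempty. Let
\[
m(y,r)=\sum_{i:\ x_i\in B_r(y),\ r_i\le r}r_i^k,\qquad D=\sup_{y\in\R^n,\ r>0}r^{-k}m(y,r).
\]
Then $D$ is positive and at most the number of balls. It suffices to show that $D\le C$.

Choose $y_0,R_0$ with $m_0:=m(y_0,R_0)\ge\frac12DR_0^k$, and discard all balls not counted in this sum. The remaining family still satisfies $m(y,r)\le Dr^k$. For this family, put
\[
\PP(r)=r^{-k}\sum_{i,j:\ r_i,r_j\le r}r_i^kr_j^k\,K\Big(\frac{x_i-x_j}{r}\Big).
\]
The function $\PP$ vanishes for small $r$ and is smooth except at the radii $r_i$. Disjointness gives $|x_i-x_j|>r_i$ for $j\ne i$. So when the $i$-th ball enters the sum, at $r=r_i$, only its diagonal term is nonzero, and it contributes a jump of $K(0)r_i^k$. Between jumps, Lemma \ref{lem:energy} gives
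\[
r\PP'(r)\le CD\sum_ir_i^k\,w(x_i,r).
\]
Integrating and using \eqref{eq:flat2},
\[
\PP(r)\le\big(K(0)+C\epsilon_1D\big)m_0\qquad\text{for all }r>0.
\]

Now fix $b=b(n)\ge1$ so that $K\ge\frac12K(0)$ on $B_{2/b}(0)$. All remaining centers lie in $B_{R_0}(y_0)$ and all remaining radii are at most $R_0$. Therefore
\[
\PP(bR_0)\ge\frac{K(0)}{2}\,\frac{m_0^2}{(bR_0)^k}\ge\frac{K(0)}{4b^n}\,Dm_0.
\]
If $C\epsilon_1\le K(0)/(8b^n)$, the last two displays give $D\le8b^n$. This proves \eqref{eq:packing}.

For $s\le R$, \eqref{eq:packing} shows that a maximal $2s$-separated subset of $A\cap B_R(z)$ has at most $C(R/s)^k$ points. The balls of radius $2s$ about them cover $A\cap B_R(z)$. Letting $s\to0$ gives \eqref{eq:upper}.
\end{proof}

\section{Proofs of Theorems \ref{thm:decomp} and \ref{thm:rect}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:decomp}]
For $\Lambda\in\mathbb N$ and rational $\rho>0$, let $Z_{\Lambda,\rho}$ be the set of $x\in Z^k(u)$ such that $\overline{B_{4\rho}(x)}\subset\Omega$ and
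\[
\Ord(x,4\rho)\le\Lambda,\qquad\inf_{r\le\rho}\lambda_{k+1}(x,r)\ge\frac1\Lambda,\qquad\Ord(x,2\rho)-\Ord(x)\le\frac{\epsilon}{2\Lambda C_\Lambda}.
\]
These sets cover $Z^k(u)$: given $x$, use Lemma \ref{lem:gap} to choose $\Lambda$ large, and then take $\rho$ small. It therefore suffices to show that every $A\subset Z_{\Lambda,\rho}$ with $\diam A\le\sqrt\epsilon\,\rho$ is $(k,\epsilon)$-flat.

For $r\le\rho$, let $L_{x,r}$ be spanned by orthonormal eigenvectors of $q_{x,r}$ for its $k$ lowest eigenvalues, and let $w(x,r)=\Lambda C_\Lambda W(x,2r)$. Then $\dist(v,L_{x,r})^2\le\Lambda q_{x,r}(v)$ for all $v$, so \eqref{eq:flat1} follows from Lemma \ref{lem:twopoint}. For $r>\rho$, take any $L_{x,r}$ and let $w(x,r)=\frac\epsilon2(\rho/r)^2$. Then \eqref{eq:flat1} follows from the diameter bound. By \eqref{eq:dini}, $w\le\frac\epsilon2$ and $\int_0^\infty w(x,r)\frac{dr}r\le\frac\epsilon2+\frac\epsilon4$, which gives \eqref{eq:flat2}.
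\end{proof}

For Theorem \ref{thm:rect} we need one more lemma. A {\bf Lipschitz graph} is the graph of a Lipschitz map $L\to L^\perp$, where $L$ is a $k$-dimensional subspace.

\begin{lemma}\label{lem:graph}
Let $k\ge1$ and $M\ge5$, and let $A$ be $(k,\epsilon_1/M^2)$-flat. For every $x_0\in A$ and $R>0$ there is a Lipschitz graph $\Gamma$ such that
\[
\Hk\big((A\cap B_R(x_0))\setminus\Gamma\big)\le\frac CM\,R^k,
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Translate so that $x_0=0$, and replace $A$ by $A\cap B_R(0)$. Since $\epsilon_1\le\frac12$, \eqref{eq:flat1} and \eqref{eq:flat2} give
\begin{equation}\label{eq:thin}
\dist(y-x,L_{x,r})\le r/M\qquad\text{for }x,y\in A,\ |y-x|\le r.
\end{equation}
Let $P$ be the orthogonal projection onto $L_{0,R}$, let $Q=\mathrm{Id}-P$, and consider the stretching
\[
T=P+MQ.
\]
By \eqref{eq:thin}, $TA\subset B_{2R}(0)$. Since $|v|\le|Tv|\le M|v|$, the set $TA$ is $(k,\epsilon_1)$-flat, with planes $TL_{x,r}$ and numbers $M^2w(x,r)$ at the point $Tx$. Thus Proposition \ref{prop:packing} applies to both $A$ and $TA$, with constants independent of $M$.

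Call $x\in A$ {\bf bad} if there is $y\in A$ with $|Q(y-x)|>|P(y-x)|$. The remaining points form the graph of a $1$-Lipschitz map on a subset of $L_{0,R}$, so they lie in a Lipschitz graph $\Gamma$. For each bad $x$, choose such a $y$ and put
\[
r_x=|y-x|<2R,\qquad U_x=\{z\in A:|Tz-Tx|<r_x\}.
\]
We claim that
\begin{equation}\label{eq:slab}
\Hk(U_x)\le Cr_x^k/M.
\end{equation}

Write $r=r_x$ and $e=Q(y-x)/|Q(y-x)|$, and let $\pi$ be the orthogonal projection onto $L_{x,r}$. We have $\langle e,y-x\rangle>r/\sqrt2$. By \eqref{eq:thin},
\[
r|\pi e|\ge\langle e,\pi(y-x)\rangle\ge r/\sqrt2-r/M\ge r/2,
\]
so $|\pi e|\ge\frac12$. If $z\in U_x$, then $|z-x|<r$ and $|\langle e,z-x\rangle|\le|Q(z-x)|<r/M$. By \eqref{eq:thin} again, $z-x$ is within $r/M$ of $L_{x,r}$, and hence $|\langle\pi e,z-x\rangle|\le2r/M$. It follows that $z-x$ is within $5r/M$ of the $(k-1)$-dimensional subspace $L_{x,r}\cap(\pi e)^\perp$. So $U_x$ is covered by $CM^{k-1}$ balls of radius $r/M$. Applying \eqref{eq:upper} to $A$ in each of them proves \eqref{eq:slab}.

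By the $5r$-covering lemma there are countably many bad points $x_i$, with radii $r_i=r_{x_i}$, such that the balls $B_{r_i/5}(Tx_i)$ are disjoint and the balls $B_{r_i}(Tx_i)$ contain the images of all bad points. The sets $U_{x_i}$ then cover the bad points. By \eqref{eq:slab}, and by \eqref{eq:packing} for $TA$,
\[
\Hk(A\setminus\Gamma)\le\frac CM\sum_ir_i^k\le\frac{C}{M}R^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
Let $\epsilon_0=\epsilon_1/M^2$, with $M=M(n)\ge5$ chosen below. We may assume that the flat set $A$ is bounded, so that $\Hk(A)<\infty$ by \eqref{eq:upper}. If $k=0$, then $A$ is finite and we are done.

Let $k\ge1$. Among countable unions $\Sigma$ of Lipschitz graphs, choose one minimizing $\Hk(A\setminus\Sigma)$; the union of a minimizing sequence will do. Put $A'=A\setminus\Sigma$. Every Lipschitz graph $\Gamma$ is closed, so
\[
\Hk(A')=\Hk(A'\cap\Gamma)+\Hk(A'\setminus\Gamma),
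\]
and minimality forces $\Hk(A'\cap\Gamma)=0$. Lemma \ref{lem:graph} now gives $\Hk(A'\cap B_R(x))\le CR^k/M$ for all $x\in A'$ and $R>0$. Hence $\Hk(A'\cap U)\le C(\diam U)^k/M$ for every set $U$. Summing over a countable cover of $A'$ and taking the infimum over covers, we get
\[
\Hk(A')\le\frac{C}{M}\,\Hk(A'),
\]
with $C$ depending only on $n$. Choose $M>C$. Since $\Hk(A')$ is finite, it is zero.
\end{proof}

\begin{thebibliography}{DMSV}

\bibitem[Al]{alper} O. Alper, \emph{On the singular set of free interface in an optimal partition problem}, Comm. Pure Appl. Math. 73 (2020), 855--915.

\bibitem[AT]{at} J. Azzam and X. Tolsa, \emph{Characterization of $n$-rectifiability in terms of Jones' square function: Part II}, Geom. Funct. Anal. 25 (2015), 1371--1412.

\bibitem[Br]{brakke} K. Brakke, \emph{The motion of a surface by its mean curvature}, Princeton University Press, 1978.

\bibitem[BD]{bd} C. Breiner and B. K. Dees, \emph{Rectifiability of the singular strata for harmonic maps to Euclidean buildings}, arXiv:2502.14049.

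\bibitem[BDM]{bdm} C. Breiner, B. K. Dees and C. Mese, \emph{Harmonic maps into Euclidean buildings and non-Archimedean superrigidity}, arXiv:2408.02783.

\bibitem[BLM]{blm} B. Buet, G. P. Leonardi and S. Masnou, \emph{A varifold approach to surface approximation}, Arch. Ration. Mech. Anal. 226 (2017), 639--694.

\bibitem[CE]{ce} H. Cohn and N. Elkies, \emph{New upper bounds on sphere packings I}, Ann. of Math. 157 (2003), 689--714.

\bibitem[De]{dees} B. K. Dees, \emph{Rectifiability of the singular set of harmonic maps into buildings}, J. Geom. Anal. 32 (2022); arXiv:2106.06670.

\bibitem[DMSV]{dmsv} C. De Lellis, A. Marchese, E. Spadaro and D. Valtorta, \emph{Rectifiability and upper Minkowski bounds for singularities of harmonic $Q$-valued maps}, Comment. Math. Helv. 93 (2018), 737--779.

\bibitem[GS]{gs} M. Gromov and R. Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES 76 (1992), 165--246.

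\bibitem[KS]{ks} N. Korevaar and R. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. 1 (1993), 561--659.

\bibitem[Ma]{mattila} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[NV1]{nv17} A. Naber and D. Valtorta, \emph{Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps}, Ann. of Math. 185 (2017), 131--227.

\bibitem[NV2]{nv18} A. Naber and D. Valtorta, \emph{Stratification for the singular set of approximate harmonic maps}, Math. Z. 290 (2018), 1415--1455.

\bibitem[Si]{simon} L. Simon, \emph{Rectifiability of the singular set of energy minimizing maps}, Calc. Var. Partial Differential Equations 3 (1995), 1--65.

\bibitem[SS]{ss} I. Stoner and Y. Sun, \emph{Rectifiability of the singular strata for harmonic maps to DM-complexes}, arXiv:2609.00183.

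\end{thebibliography}

\end{document}
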